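# The monodromy of generalized Kummer manifolds from their translation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Markman and Mongardi that determines the monodromy group of a manifold of generalized Kummer type. The translation group $(\mathbb Z/(n+1))^4$ forces a $6\times6$ block of every monodromy operator to be an exterior square modulo $n+1$. Cramer's rule then gives the upper bound. Deformations of the torus and two reflections give the lower bound.

## 1. Introduction

Fix $n\ge2$ and put $m=n+1$. Let $X$ be an irreducible holomorphic symplectic manifold of Kummer $n$ type, that is, a deformation of a generalized Kummer variety of dimension $2n$. The Beauville–Bogomolov lattice $H^2(X,\mathbb Z)$ has signature $(3,4)$, and its discriminant group $A_X$ is cyclic of order $2m$.

The group $\mathrm{Mon}^2(X)$ consists of the isometries obtained by parallel transport along a path in a smooth proper family of such manifolds, with both end fibres identified with $X$. It lies in the group $O^+$ of isometries preserving the orientation of positive definite 3-spaces. Indeed, the real and imaginary parts of the symplectic form, together with a Kähler class, define such an orientation continuously in families [Ma1, §4].

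**Theorem (Markman, Mongardi).** *For every $X$ of Kummer $n$ type,*
$$\mathrm{Mon}^2(X)=\mathcal N_X:=\{g\in O^+(H^2(X,\mathbb Z)) : g\text{ acts on }A_X\text{ as multiplication by }\det g\}.$$

In the usual notation, $\mathcal W_X\subset O^+$ is the subgroup acting on $A_X$ by a sign $\chi$, and $\mathcal N_X$ is the kernel of $\det\cdot\chi$ on $\mathcal W_X$.

### The known proof

The known proof has three parts.

1. Markman proved $\mathcal N_X\subset\mathrm{Mon}^2(X)$, using moduli spaces of sheaves on abelian surfaces and Fourier–Mukai equivalences [Ma3].
2. Markman and Mehrotra showed $\mathrm{Mon}^2(X)\cap\mathcal W_X=\mathcal N_X$ [MM, Corollary 4.8].
3. Mongardi [Mo2] proved $\mathrm{Mon}^2(X)\subset\mathcal W_X$. He used the deformation invariance of wall divisors [Mo1] and Yoshioka's description of the ample and movable cones by Bridgeland stability [Y2].

I know of no other proof. Brandhorst and Muller recently used the theorem to characterize parallel transport operators, and asked whether their approach could lead to a more natural proof of it [BM, Remark 1.1].

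The paper [Mo2] also asserts that $\mathrm{Mon}^2\ne O^+$ for O'Grady's tenfolds. That assertion is false, since Onorati proved equality [On]. The theorem above is the valid main result of [Mo2].

### What is new

The proof is new, and it uses none of the three parts above.

Parts 2 and 3 are replaced together by a determinant computation (§§3–4). Apart from the description of the lattice, its only geometric input is the group of automorphisms acting trivially on $H^2$. Part 1 is replaced by the computation of one divisor class and a short lattice reduction (§5), using the general theorem on reflections in exceptional divisors. The argument involves no stability conditions, wall divisors, Fourier–Mukai transforms or global Torelli theorem.

The pairing in §3 is a topological version of the commutator pairing of Mumford's theta groups. O'Grady introduced and computed that pairing for line bundles on manifolds of Kummer type [OG]. We need it for all integral classes, so we construct and compute it directly. The new observation is that it determines the monodromy group.

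In §5, the lattice reduction follows Eichler's method of transvections (see [GHS]), and its last step is classical (see [Sh]). Surface monodromy and reflections were also combined for O'Grady's examples in [MR] and [On].

## 2. Notation and quoted results

Let $A=\mathbb C^2/\Lambda$ be a complex torus. Let $K\subset A^{[m]}$ be the manifold of length $m$ subschemes with sum zero. The theorem is invariant under deformation, so it suffices to prove it for $X=K$, with one $A$ of our choice. We quote three results.

**(A) The lattice** ([Be, §7], [Y1, §4.3]). *The manifold $K$ is irreducible holomorphic symplectic, and there is an orthogonal decomposition*
$$L:=H^2(K,\mathbb Z)=H\oplus\mathbb Z\delta,\qquad H=H^2(A,\mathbb Z),\qquad \delta^2=-2m.$$
*Here $H$ carries the intersection form, and $2\delta$ is the class of the prime divisor $E$ of nonreduced subschemes. A class $\alpha\in H$ is placed in $L$ by descending $\sum_i\mathrm{pr}_i^*\alpha$ from $A^m$ to $\mathrm{Sym}^mA$ and pulling back to $K$.*

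**(B) Automorphisms** ([BNS, §3.1], [HT, Theorem 2.1]). *Let $\mathrm{Aut}_0$ denote the group of automorphisms acting trivially on $H^2$. Then $\mathrm{Aut}_0(K)=A[m]\rtimes\{\pm1\}$, acting through $A$. In a smooth proper family of irreducible holomorphic symplectic manifolds, the groups $\mathrm{Aut}_0$ form a local system acting on the family.*

The base here may be singular, since every family is locally pulled back from a Kuranishi family, whose base is smooth.

**(C) Reflections** ([Ma2, Theorem 1.1]). *On a projective irreducible holomorphic symplectic manifold, if $w$ is the class of a prime divisor and $w^2<0$, then the reflection $R_w(x)=x-2\frac{(x,w)}{w^2}w$ is a monodromy operator.*

None of these depends on the theorem. Result (C) is used only for the lower bound, which [Mo2] quotes without proof.

We regard $H=\bigwedge^2\Lambda^\vee$ as the group of alternating forms on $\Lambda$. Then $\alpha^2/2$ is the Pfaffian $\mathrm{Pf}(\alpha)$. A positively oriented basis $x_1,\dots,x_4$ of $\Lambda^\vee$ gives a basis of $H$ made of three orthogonal hyperbolic pairs:
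$$(e_1,f_1)=(x_1\wedge x_2,\,x_3\wedge x_4),\quad (e_2,f_2)=(x_1\wedge x_3,\,x_4\wedge x_2),\quad (e_3,f_3)=(x_1\wedge x_4,\,x_2\wedge x_3).$$
For $h\in SL(\Lambda)$, let $\tilde h$ be the isometry of $L$ that acts as $h^*$ on $H$ and fixes $\delta$. Its determinant is $(\det h)^3=1$.

Finally, put $\Gamma=A[m]$. It is a characteristic subgroup of $\mathrm{Aut}_0(K)$, because it is generated by elements of order $m\ge3$ and every element outside it has order 2.

## 3. A pairing preserved by monodromy

Let $\Gamma$ act on a topological space $Y$, and let $s,t\in\Gamma$. An *$(s,t)$-square* is an integral singular 2-chain $S$ such that
$$\partial S=(s-1)b-(t-1)a,\qquad \partial a=(s-1)y,\qquad \partial b=(t-1)y$$
for some point $y$ and integral 1-chains $a,b$. The model is a parallelogram whose opposite sides are identified by $s$ and $t$.

By averaging, every $\Gamma$-invariant class in $H^2(Y,\mathbb Q)$ is represented by an invariant rational cocycle $\omega$.

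**Lemma 1.**

(i) *For a fixed square $S$, the rational number $\omega(S)$ depends only on the class of the invariant cocycle $\omega$.*

(ii) *Suppose that $Y$ is path connected, $H_1(Y,\mathbb Z)=0$, and $\omega$ represents an integral class $\alpha$. Then $(s,t)$-squares exist, and*
$$\theta_\alpha(s,t):=\omega(S)\bmod\mathbb Z$$
*does not depend on $S$.*

*Proof.* (i) Two invariant representatives differ by a coboundary $d\eta$, and by averaging we may take $\eta$ invariant. Then $d\eta(S)=\eta\big((s-1)b-(t-1)a\big)=0$.

(ii) Choose paths $a$ and $b$ from a point $y$ to $sy$ and $ty$. Since $s$ and $t$ commute, $(s-1)b-(t-1)a$ is a cycle, hence a boundary. So squares exist.

Let $S'$ be another square, with data $y',a',b'$, and let $c$ be a path from $y$ to $y'$. The cycles $a'-a-(s-1)c$ and $b'-b-(t-1)c$ bound integral chains $P$ and $Q$. Then
$$Z=S'-S-(s-1)Q+(t-1)P$$
is an integral cycle. By invariance, $\omega(S')-\omega(S)=\omega(Z)=\langle\alpha,Z\rangle\in\mathbb Z$. ∎

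In particular, $\theta_\alpha(s,t)$ is defined on $K$ for every $\alpha\in L$.

**Lemma 2.** *For every $g\in\mathrm{Mon}^2(K)$ there is $\varphi\in\mathrm{Aut}(\Gamma)$ such that*
$$\theta_{g\alpha}(\varphi s,\varphi t)=\theta_\alpha(s,t)\qquad(\alpha\in L,\ s,t\in\Gamma).$$

*Proof.* Pull back the family defining $g$ along the path. This gives a fibre bundle $Y\to[0,1]$ with both end fibres identified with $K$. The inclusion of each fibre is a homotopy equivalence.

By (B), the action of $\mathrm{Aut}_0(K)$ on the first fibre extends to a fibrewise action on $Y$. On the last fibre it is the standard action composed with an automorphism $\varphi$ of $\mathrm{Aut}_0(K)$. This automorphism preserves the characteristic subgroup $\Gamma$.

The class on $Y$ that restricts to $\alpha$ on the first fibre restricts to $g\alpha$ on the last. By Lemma 1, its pairing can be computed with a square in either fibre. ∎

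Identify $\Lambda/m\Lambda$ with $\Gamma$ by $\sigma\mapsto\sigma/m$.

**Lemma 3.** *For $\alpha\in H$, $r\in\mathbb Z$ and $\sigma,\tau\in\Lambda$,*
$$\theta_{\alpha+r\delta}(\sigma/m,\tau/m)=-\frac{\alpha(\sigma,\tau)}m \bmod \mathbb Z.$$

*Proof.* Choose distinct points $a_1,\dots,a_n\in A$ with sum zero. Let $A^\circ$ be the complement of the finite $\Gamma$-invariant set $\{z: mz=-a_i\text{ for some }i\}$. Define
$$\iota:A^\circ\to K\setminus E,\qquad \iota(z)=\{z+a_1,\dots,z+a_n,\,-nz\}.$$
This map is $\Gamma$-equivariant, because $-ns=s$ for $s\in\Gamma$. Its image misses $E$, so $\iota^*\delta=0$ in rational cohomology. Translations act trivially on $H$, and multiplication by $-n$ acts as $n^2$. Hence
$$\iota^*(\alpha+r\delta)=(n+n^2)\,\alpha|_{A^\circ}=nm\,\alpha|_{A^\circ}\quad\text{in }H^2(A^\circ,\mathbb Q).$$

Put $s=\sigma/m$ and $t=\tau/m$. A general translate of the parallelogram in $\mathbb C^2$ spanned by $\sigma/m$ and $\tau/m$ projects to an $(s,t)$-square $S$ in $A^\circ$. Its $m^2$ translates by $is+jt$, for $0\le i,j<m$, add up to a cycle of class $\sigma\wedge\tau$ in $A$. So an invariant cocycle on $A$ representing $\alpha$ takes the value $\alpha(\sigma,\tau)/m^2$ on $S$.

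Now let $\omega$ be an invariant cocycle on $K$ representing $\alpha+r\delta$. Lemma 1(i), applied on $A^\circ$, gives
$$\omega(\iota_*S)=nm\cdot\frac{\alpha(\sigma,\tau)}{m^2}=\frac nm\,\alpha(\sigma,\tau).$$
The chain $\iota_*S$ is an $(s,t)$-square in $K$, and $n\equiv-1\pmod m$. The formula follows. ∎

## 4. The upper bound: $\mathrm{Mon}^2(K)\subset\mathcal N_K$

An isometry $g$ of $L$ preserves the dual lattice $L^\vee=H\oplus\mathbb Z\frac{\delta}{2m}$. It can therefore be written as
$$g\alpha=B\alpha+\lambda(\alpha)\delta\quad(\alpha\in H),\qquad g\delta=k\delta+2m\ell,$$
with $B\in\mathrm{End}(H)$, $\lambda\in H^\vee$, $k\in\mathbb Z$ and $\ell\in H$. It acts on $L^\vee/L\cong\mathbb Z/2m$ as multiplication by $k$. In particular $k$ is odd. Since $g$ is an isometry,
$$(B\alpha,B\beta)\equiv(\alpha,\beta)\pmod{2m}.\tag{1}$$

We have $(g^{-1}\delta,\delta)=(\delta,g\delta)$, so the coefficient of $\delta$ in $g^{-1}\delta$ is also $k$. Cramer's rule for this entry of $g^{-1}$ reads
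$$k=\frac{\det B}{\det g}.\tag{2}$$

Now let $g\in\mathrm{Mon}^2(K)$. We know that $g\in O^+$, and we must show $k\equiv\det g\pmod{2m}$. By (2), this amounts to
$$\det B\equiv1\pmod{2m}.\tag{3}$$

By Lemmas 2 and 3, there is $\varphi\in GL(\Lambda/m\Lambda)$ with $(B\alpha)(\varphi\sigma,\varphi\tau)\equiv\alpha(\sigma,\tau)\pmod m$ for all $\alpha,\sigma,\tau$. That is,
$$\varphi^*B=\mathrm{id}\quad\text{on }H/mH.$$
Taking Pfaffians and using (1) gives
$$\mathrm{Pf}(\alpha)\equiv\det\varphi\cdot\mathrm{Pf}(B\alpha)\equiv\det\varphi\cdot\mathrm{Pf}(\alpha)\pmod m.$$
With $\alpha=e_1+f_1$ we get $\det\varphi=1$.

The group $SL_4(\mathbb Z/m)$ is generated by elementary matrices, so $\varphi$ lifts to some $h\in SL(\Lambda)$. Replacing $g$ by the isometry $\tilde hg$ does not change $\det B$. So we may assume
$$B=1+mM,\qquad M\in\mathrm{End}(H).$$
Then
$$\det B\equiv1+m\operatorname{tr}M\pmod{m^2}.\tag{4}$$

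*If $m$ is odd,* then $\det B\equiv1\pmod m$ by (4), and $\det B=\pm k$ is odd. This gives (3).

*If $m$ is even,* substitute $B=1+mM$ in (1) and divide by $m$. This shows that $(M\alpha,\beta)+(\alpha,M\beta)$ is always even. Hence
$$\operatorname{tr}M=\sum_{i=1}^3\big[(Me_i,f_i)+(e_i,Mf_i)\big]$$
is even. Since $2m$ divides $m^2$, (4) gives (3). ∎

## 5. The lower bound: $\mathcal N_K\subset\mathrm{Mon}^2(K)$

Take $A=C\times C'$, a product of elliptic curves. Let $p:A\to C$ be the projection, and let $u_0\in H$ be the class of a fibre. This class is primitive and isotropic.

**Lemma 4.** *The isometries $\tilde h$ for $h\in SL(\Lambda)$, and the reflections $R_\delta$ and $R_{\delta-mu_0}$, belong to $\mathrm{Mon}^2(K)$.*

*Proof.* The orientation-preserving real isomorphisms $b:\Lambda\otimes\mathbb R\to\mathbb C^2$ form a connected open subset of $\mathrm{Hom}(\Lambda,\mathbb C^2)$. Over it, the generalized Kummer manifolds of the tori $\mathbb C^2/b(\Lambda)$ form a family in which the decomposition (A) is constant. If $b$ defines $A$, then so does $bh^{-1}$. Transport from $b$ to $bh^{-1}$ is $\tilde h$.

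Applying (C) to $E$ gives $R_\delta$. For the other reflection, it suffices by (C) to find a prime divisor with class proportional to $mu_0-\delta$, whose square is $-2m$.

Let $D\subset K$ be the closure of the set of reduced subschemes having two points in one fibre of $p$. This set is the image, under a map with finite fibres, of a dense open subset of
$$\{(z_1,\dots,z_m)\in A^m:\ \textstyle\sum z_i=0,\ p(z_1)=p(z_2)\}\cong A\times C'\times A^{m-3}.$$
So $D$ is a prime divisor.

Let $\pi:K\to\mathrm{Sym}^mC$ be induced by $p$, and let $\Delta\subset\mathrm{Sym}^mC$ be the discriminant divisor. The support of $\pi^*\Delta$ is $D\cup E$, so
$$\pi^*\Delta=dD+d'E\qquad\text{with } d,d'\ge1.$$

To find the class of $\pi^*\Delta$, let $\eta\in H^2(C,\mathbb Z)$ be the class of a point and let $t_i:C^m\to C$ be the projections. The pullback of $[\Delta]$ to $C^m$ is
$$2\sum_{i<j}(t_i-t_j)^*\eta=2m\sum_it_i^*\eta-2\Big(\sum_it_i\Big)^*\eta.$$
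This identity follows by representing $\eta$ by a constant multiple of $dt\wedge d\bar t$ and expanding. The sum map is constant on $K$, so $[\pi^*\Delta]=2mu_0$.

To find $d'$, choose $z,z_3,\dots,z_m\in A$ with distinct images in $C$ and with $2z+z_3+\dots+z_m=0$. Consider the holomorphic arc of subschemes
$$Z_\varepsilon=\{z+(t,0):t^2=\varepsilon\}\cup\{z_3,\dots,z_m\}\in K,$$
where $t$ is a linear local coordinate at $0\in C$. The arc meets $E$ at $\varepsilon=0$. The local equation $(t_1-t_2)^2$ of $\Delta$ pulls back to $4\varepsilon$, which has a simple zero. Hence $d'=1$, and $d[D]=2(mu_0-\delta)$. ∎

Let $G$ be the group generated by the isometries in Lemma 4. By §4,
$$G\subset\mathrm{Mon}^2(K)\subset\mathcal N_K.$$
The next lemma therefore finishes the proof of the theorem.

**Lemma 5.** $\mathcal N_K\subset G$.

*Proof.* By the elementary divisor theorem for alternating forms, $SL(\Lambda)$ moves any element of $H$ to one of the form $ae_1+bf_1$ with $a\ge0$ and $a\mid b$. A primitive element has $a=1$, and a primitive isotropic element is moved to $e_1$. By conjugation, $R_{\delta-mu}\in G$ for every primitive isotropic $u\in H$.

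For any isotropic $u\in H$, put $T_u=R_\delta R_{\delta-mu}$. It has determinant 1, and
$$T_u\delta=\delta+2mu,\qquad T_u\alpha=\alpha+(\alpha,u)(\delta+mu)\quad(\alpha\in H).$$
These formulas give $T_{ju}=T_u^{\,j}$ for $j\in\mathbb Z$. Hence $T_u\in G$ for every isotropic $u$. Writing $[k,\ell]$ for $k\delta+2m\ell$, we have
$$T_u[k,\ell]=[\,k+2mc,\ \ell+(k+mc)u\,],\qquad c=(\ell,u).\tag{5}$$

Let $g\in\mathcal N_K$. We multiply it on the left by elements of $G$ until it becomes the identity. Using $R_\delta$ if necessary, assume $\det g=1$. All later multiplications preserve this condition. So at every stage $g\delta=[k,\ell]$ satisfies
$$k\equiv1\pmod{2m},\qquad k^2-2m\,\ell^2=1,\tag{6}$$
where the second equation expresses $(g\delta)^2=-2m$.

*Step 1: make $\ell$ primitive.* Move $\ell$ to $ae_1+bf_1$ and apply $T_{e_2}$. By (5), $\ell$ becomes $ae_1+bf_1+ke_2$. This is primitive, because $k^2-4mab=1$.

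*Step 2: make $k=1$.* Move $\ell$ to the form $e_1+b'f_1$ and apply $T_{cf_1}$ with $c=(1-k)/(2m)$. By (5), $k$ becomes 1.

*Step 3: fix $\delta$.* Now $\ell^2=0$ by (6), and $T_{-\ell}[1,\ell]=[1,0]=\delta$. So we may assume that $g$ fixes $\delta$, and hence preserves $H$.

*Step 4: fix $H$.* By the normal form, the primitive isotropic elements $ge_1$ and $gf_1$ are decomposable. They generate $\bigwedge^2P$ and $\bigwedge^2Q$ for rank two sublattices $P,Q\subset\Lambda^\vee$. The equation $(ge_1,gf_1)=1$ says that $\Lambda^\vee=P\oplus Q$.

The orthogonal complement of $ge_1,gf_1$ in $H$ is $P\otimes Q$. On it the Pfaffian is, up to sign, the $2\times2$ determinant, so its isotropic elements are pure tensors. Therefore
$$ge_2=y_1\wedge y_3,\qquad gf_2=y_4\wedge y_2,\qquad\text{with } y_1,y_2\in P,\quad y_3,y_4\in Q.$$
Since $(ge_2,gf_2)=1$, the $y_i$ form a positively oriented basis of $\Lambda^\vee$. Changing the signs of both $y_1$ and $y_3$ if necessary, we also have $ge_1=y_1\wedge y_2$ and $gf_1=y_3\wedge y_4$.

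After applying the element of $SL(\Lambda)$ that takes each $y_i$ to $x_i$, the isometry $g$ fixes $\delta,e_1,f_1,e_2,f_2$. On the remaining hyperbolic plane it has determinant 1, so it is $\pm\mathrm{id}$ there. The minus sign would reverse the orientation of the positive 3-space spanned by the $e_i+f_i$. Since $g\in O^+$, we conclude that $g=\mathrm{id}$. ∎

This proves $\mathrm{Mon}^2(X)=\mathcal N_X$ for every $n\ge2$ and every $X$ of Kummer $n$ type. It also shows that this group is generated by the image of $SL_4(\mathbb Z)$ and two reflections.
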